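# Greedy Gradient-free Adaptive Variational Quantum Algorithms with Guaranteed Convergence in Stable Gapped Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

The Greedy Gradient-free Adaptive Variational Quantum Eigensolver (GGA-VQE) grows a circuit by one-parameter energy minimisations and never revisits a gate. It has been run on noisy hardware, but without a guarantee of approaching the ground state. We prove such a guarantee when the pool is enlarged and the Hamiltonian is advanced along a path at each iteration. For every stably gapped path of local Hamiltonians, in any dimension, a prescribed energy error per site is reached with a depth, a measurement cost and a tolerable noise rate that do not depend on the number of qubits. The ground state itself is approximated in polynomial time, using Pauli strings in one dimension and time-evolved Pauli strings in any dimension. For the transverse-field Ising chain, the cost remains polynomial at the critical point. By contrast, the original algorithm has exponentially small fidelity on long, weakly coupled Ising chains.

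## 1 Introduction

Preparing many-body ground states is one of the main intended uses of quantum computers, and the variational quantum eigensolver (VQE) [1] attempts it with short circuits. ADAPT-VQE [2] builds the circuit gate by gate and re-optimises all angles after each addition, which is costly in the presence of noise. Feniou et al. [3] removed the re-optimisation. Given a Hamiltonian $H$, a pool of Hermitian generators and the current state $\rho$, their GGA-VQE repeats two steps.

**Step 1.** For each generator $B$, reconstruct from measurements the trigonometric *landscape*
$$F_B(\theta)=\operatorname{tr}\rho\,\big(e^{i\theta B}He^{-i\theta B}-H\big).\tag{1}$$

**Step 2.** Append the gate $e^{-i\theta B}$ with the lowest value of (1).

For an Ising chain they showed that five measurement circuits per iteration suffice. The circuit they found on a 25-qubit device had fidelity above 98% when evaluated on a noiseless emulator.

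Later work has extended the analytic landscapes [4] and bounded the sample cost of one greedy iteration [5]. These results do not say where the iterations end. Sohail and Koike-Akino [6] proved that an adaptive VQE approaches a stationary point, and obtained global convergence by assuming a gradient-dominance inequality along the run. Randomly chosen generators can avoid traps [7], but without a polynomial bound in general.

Following a path of Hamiltonians is a familiar remedy [8], and related ideas have been tested numerically with frozen layers [9] and counterdiabatic pools [10]. Puig et al. [11] proved trainability bounds along such paths. The closest convergence theorem is that of Žunkovič et al. [12]. It assumes that a fixed ansatz represents the ground states along the path with a non-degenerate metric, and it leaves the system-size dependence of these assumptions open.

Here we give a guarantee with no assumption on an ansatz or on the optimisation trajectory. We choose a path $H(s)$, $0\le s\le1$, from an easy Hamiltonian to the target, and **at iteration $m$ of $M$ we apply Steps 1 and 2 to $H(m/M)$**. We call this *ramped GGA-VQE*. To our knowledge, it is the first adaptive VQE proved to converge efficiently throughout stable gapped phases of interacting systems.

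The proof combines three known ideas. We compare a greedy step with a linear combination of pool elements, as in greedy approximation [13]. The combination comes from quasi-adiabatic continuation [14]; see [15] for a recent local construction. The remainder is controlled by a relative bound, as in proofs of gap stability [16, 17]. The new observation is that together these give a closed recursion for the excess energy, valid for any state, however far the greedy circuit strays from the adiabatic one.

## 2 Results

Let $\rho_m$ be the state after $m$ iterations, and let $\delta_m$ be its energy above the ground energy of $H(m/M)$. If the target has gap $\Delta$, the final ground-state fidelity is at least $1-\delta_M/\Delta$.

The *single-gate* algorithm appends one gate per iteration. The *layered* algorithm appends well-separated gates in parallel, as in [18]. Both are specified in Section 4.1. All results are analytical, and no experiments are reported.

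### 2.1 The ramped algorithm applied to stable gapped phases

Place $N$ qubits on a $d$-dimensional box or torus, and let $\Lambda_x(j)$ be the cube of radius $j$ around site $x$. Consider $H(s)=\sum_x\Phi_x(s)$, where $\Phi_x(s)$ is supported in $\Lambda_x(\ell)$ and
$$\|\Phi_x(s)\|\le1,\qquad \|\Phi_x(s)-\Phi_x(s')\|\le\beta|s-s'|.$$

**Definition.** A Hamiltonian $H$ is *$(\Delta,\eta)$-stable* if $H+\sum_{x}\sum_{j\ge0}W_{x,j}$ has a non-degenerate ground state and gap at least $\Delta$ whenever each $W_{x,j}$ is Hermitian, supported in $\Lambda_x(j)$, and of norm at most $\eta e^{-\sqrt j}$.

We allow the following noise at rate $\gamma$:

- The initial state has $\delta_0\le\gamma N$.
- Each layer is followed by channels on disjoint sets of qubits, such as gate supports and idle qubits. Each channel is within $\gamma$ of the identity in diamond norm.
- Each measured bit is flipped with probability at most $\gamma$.

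**Theorem 1.** *Suppose every $H(s)$ is $(\Delta,\eta)$-stable. There are constants $C,\mu>0$, depending only on $d,\ell,\beta,\Delta,\eta$, such that the following hold.*

*(a) Let $R\ge1$, and run the layered algorithm with all Pauli strings supported in a cube $\Lambda_x(R)$. Each iteration needs at most $e^{CR^d}$ measurement circuits. With $n_s$ shots per circuit,*
$$\frac{\mathbb E\,\delta_M}{N}\le Ce^{-\mu R}+e^{CR^d}\Big(\frac1M+\frac{M}{\sqrt{n_s}}+M\gamma\Big).\tag{2}$$

*(b) Let $0<\varepsilon\le\frac12$ and $\gamma=0$. There is an explicit polynomial-size pool of time-evolved Pauli strings for which the single-gate algorithm reaches $\mathbb E\,\delta_M\le\varepsilon$ with $M\le CN^2\varepsilon^{-1}\log(N/\varepsilon)$. The total running time, including measurements, is polynomial in $N/\varepsilon$.*

By (2), an energy error $\epsilon$ per site is reached with $R=\mathcal O(\log\frac1\epsilon)$. The depth, the number of circuits, the number of shots and $1/\gamma$ can all be taken to be $\exp\mathcal O(\log^d\frac1\epsilon)$, **independently of $N$**. Taking $\epsilon=\varepsilon\Delta/N$ gives expected fidelity at least $1-\varepsilon$. The cost of this is polynomial for $d=1$ and quasi-polynomial for $d\ge2$. Part (b) is polynomial in every dimension.

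Stability is known for broad classes of models. Michalakis and Zwolak [17, Theorem 1] consider a gapped, frustration-free sum $H_0$ of local projectors on a large torus, satisfying their Local-TQO and Local-Gap conditions. They show that at least half of the gap survives every rapidly decaying perturbation whose strength is below a size-independent threshold. If $H_0$ has a unique ground state, then $H_0+sV$ is therefore stable for every sufficiently weak finite-range $V$. Their conditions hold for $H_0=\sum_x|1\rangle\langle1|_x$, so Theorem 1 covers all weakly interacting spin systems of this form, starting from a product state.

### 2.2 The ramped algorithm applied to the Ising model

For the open chain studied in [3], take
$$H(s)=h\sum_{p=0}^{N-1}X_p+sJ\sum_{p=0}^{N-2}Z_pZ_{p+1},\qquad \lambda=J/h\in(0,1].$$
Start from $|-\rangle^{\otimes N}$ and use the pool
$$B_{pq}=Z_pX_{p+1}\cdots X_{q-1}Y_q,\qquad 1\le q-p\le R.$$
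For $R=1$ these are the two-qubit generators of [3]. No stability assumption is needed here.

**Theorem 2.** *All landscapes can be obtained from $(R+1)^2+1$ measurement circuits. With exact landscapes and gates, the following hold.*

*(a) If $\lambda<1$ and $M\ge2$, the layered algorithm satisfies*
$$\delta_M/N\le C_\lambda h\,\big(R/M+R^4\lambda^R\big),$$
*where $C_\lambda$ depends only on $\lambda$.*

*(b) If $\lambda\le1$, $R=N-1$ and $M\ge N\ge2$, the single-gate algorithm satisfies*
$$\delta_M\le\frac{60\,\vartheta J^2N^3}{hM},\qquad \vartheta=\sum_{j=0}^{N-2}\frac{\lambda^{2j}}{2j+1}\le1+\tfrac12\ln N.$$

For $R=1$ the circuit count is five, as in [3]. The gap is at least $2h\max(1-\lambda,1/N)$. Thus even at the critical point, fidelity $1-\varepsilon$ is reached in $\mathcal O(N^4\log N/\varepsilon)$ iterations. Theorem 4 below bounds the additional effect of measurement and gate errors.

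### 2.3 Comparison with the original algorithm

The original algorithm admits no such guarantee on the same model.

**Proposition 3.** *There is an absolute constant $\lambda_0>0$ with the following property. Let $0<J/h\le\lambda_0$ and $N\ge3$. Run GGA-VQE on $H(1)$ from $|-\rangle^{\otimes N}$, with exact landscapes and the pool $\{Y_p\}\cup\{Z_pY_{p+1}\}$ of [3]. Every iterate has excess energy*
$$\delta\ge\frac{(N-2)J^4}{800\,h^3}$$
*and ground-state fidelity at most $e^{-\delta/8h}$.*

We do not claim that $\lambda_0$ reaches the value $0.4$ used in [3].

Enlarging the pool without a ramp is not a general cure either. Split the qubits into pairs, and give each pair the Hamiltonian
$$I-|00\rangle\langle00|-\tfrac32|\psi_+\rangle\langle\psi_+|,\qquad \psi_+=(|01\rangle+|10\rangle)/\sqrt2.$$
The state $|0\cdots0\rangle$ is an excited eigenstate, and every other computational basis state has higher energy. No Pauli rotation of any weight lowers its energy, so GGA-VQE stays at fidelity zero.

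The ramped algorithm succeeds on this example. Start from $I-|00\rangle\langle00|$, rotate $|00\rangle$ into $\psi_+$, and then interpolate linearly to the target. Each pair keeps a gap of at least $\frac12$, so condition (4) below holds pair by pair with two-qubit Pauli strings and $r=0$.

## 3 Discussion

These results show that re-optimisation is unnecessary for convergence within a stable gapped phase. They also give a rigorous form to two features emphasised in [3]: a measurement cost that does not grow with the system, and resilience to noise. The algorithm needs the path, the pool and local energy measurements. The quasi-adiabatic generator appears only in the proof.

There are several limitations.

- A path must be supplied, and stability is a stronger requirement than a gap [17]. We do not know whether a gap alone suffices.
- The constants in Theorem 1 are large, and part (b) uses Hamiltonian simulation.
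- We claim no advantage over direct adiabatic simulation or over classical methods. The advance is in what can be proved about adaptive variational algorithms.
- Theorem 4 allows molecular Hamiltonians and excitation pools, but we have not verified its hypothesis with useful constants in that setting.

## 4 Methods

### 4.1 The ramped GGA-VQE algorithm

Write $H_m=H(m/M)$, with ground energy $E_m$ and a ground state $\Omega_m$. The pool, which may depend on $m$, is a union of *groups* $\mathbb P_x$. Each group has one of $\chi$ *colours*. We require that gates from distinct groups of the same colour commute, and that their energy changes add in every state. The single-gate algorithm has one group and one colour.

For $m=1,\dots,M$:

1. Obtain estimates $\widehat F_B$ of the landscapes (1) for $H_m$ and $\rho_{m-1}$.
2. In each group, find the pair $(B_x,\theta_x)$ minimising $\widehat F_B(\theta)$ over $B\in\mathbb P_x$ and $\theta\in\mathbb R$.
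3. Choose the colour with the lowest sum of $\widehat F_{B_x}(\theta_x)$, and append its gates.

If $B$ is a Pauli string, let $H_B$ be the sum of the Pauli terms of $H_m$ that anticommute with $B$. Then
$$F_B(\theta)=(\cos2\theta-1)\langle H_B\rangle+\sin2\theta\,\langle iBH_B\rangle,\tag{3}$$
so Step 2 is explicit. Moreover, $\|[B,H_m]\|=2\|H_B\|$ and $\|[B,[B,H_m]]\|=4\|H_B\|$.

Let $\xi_{m,x}$ be the largest error $|\widehat F_B(\theta)-F_B(\theta)|$ in group $x$. Let $\zeta_m$ be the absolute difference in $\langle H_m\rangle$ between applying the actual layer and the ideal layer to $\rho_{m-1}$. The total error at iteration $m$ is
$$\nu_m=2\sum_x\xi_{m,x}+\zeta_m.$$

### 4.2 A convergence estimate for arbitrary Hamiltonians and pools

Put $V_m=M(H_m-H_{m-1})$.

**Theorem 4.** *Let $c>0$ and $\kappa,r\ge0$. Suppose that for every $m$, all generators satisfy $\|[B,[B,H_m]]\|\le c$, and that there are real numbers $k_{m,x,B}$ with*
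$$V_m-\langle\Omega_m|V_m|\Omega_m\rangle\le\sum_x\sum_{B\in\mathbb P_x}k_{m,x,B}\;i[B,H_m]+\kappa(H_m-E_m)+r.\tag{4}$$
*Set $L_{m,x}=\sum_{B\in\mathbb P_x}|k_{m,x,B}|$ and $L^2=\frac\chi M\sum_{m,x}L_{m,x}^2$. If $M\ge2\kappa$, then*
$$\delta_M\le e^{2\kappa}\Big(\delta_0+\frac{2cL^2}{M}+2r+\sum_{m=1}^M\nu_m\Big).\tag{5}$$

*Proof.* Fix $m$ and define
$$\rho=\rho_{m-1},\qquad \delta^-=\operatorname{tr}\rho H_m-E_m,\qquad g_x=\max_{B\in\mathbb P_x}\big|\operatorname{tr}\rho\, i[B,H_m]\big|.$$

First we bound the energy added by the ramp. The variational principle gives
$$E_{m-1}\le\langle\Omega_m|H_{m-1}|\Omega_m\rangle=E_m-\langle\Omega_m|V_m|\Omega_m\rangle/M.$$
Together with (4), this yields
$$\delta^-\le\delta_{m-1}+\frac{\operatorname{tr}\rho V_m-\langle\Omega_m|V_m|\Omega_m\rangle}{M}\le\delta_{m-1}+\frac1M\Big(\sum_xL_{m,x}g_x+\kappa\delta^-+r\Big).$$
Hence, with $q=(1-\kappa/M)^{-1}\le2$,
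$$\delta^-\le q\,\delta_{m-1}+\frac2M\sum_xL_{m,x}g_x+\frac{2r}M.\tag{6}$$

Next we bound the energy removed by the greedy step. We have $F_B(0)=0$, $F_B'(0)=\operatorname{tr}\rho\,i[B,H_m]$ and $|F_B''|\le c$. The best gate in group $x$ therefore lowers the energy by at least $g_x^2/2c$. Averaging over colours, some layer lowers it by at least $\sum_xg_x^2/(2c\chi)$. Minimising the estimated landscapes loses at most $2\sum_x\xi_{m,x}$, so
$$\delta_m\le\delta^--\frac1{2c\chi}\sum_xg_x^2+\nu_m.\tag{7}$$

For all real $g$, we have $2L_{m,x}g/M-g^2/(2c\chi)\le2c\chi L_{m,x}^2/M^2$. Combining (6) and (7) thus gives
$$\delta_m\le q\,\delta_{m-1}+\frac{2c\chi}{M^2}\sum_xL_{m,x}^2+\frac{2r}M+\nu_m.$$
Iterating, and using $q^M\le e^{2\kappa}$, proves (5). ∎

### 4.3 Ramped GGA-VQE for local Hamiltonians

We now prove Theorem 1. Constants $C$ may change from line to line and depend only on $d,\ell,\beta,\Delta,\eta$.

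Fix $m$ and drop it from the notation. Then $V=\sum_xv_x$, with $v_x$ supported in $\Lambda_x(\ell)$ and $\|v_x\|\le\beta$. Let $\tau_t(A)=e^{iHt}Ae^{-iHt}$, and let $\Pi_{x,j}$ be the normalised partial trace over the complement of $\Lambda_x(j)$. We use the Lieb–Robinson bound in the form [19]
$$\|\tau_t(v_x)-\Pi_{x,j}\tau_t(v_x)\|\le Ce^{v|t|-j},\tag{8}$$
where $v\ge1$ depends only on $d$ and $\ell$.

For $T\ge1$, let $\varphi$ be the centred Gaussian density of variance $T^2$, and put
$$\psi(t)=\operatorname{sgn}(t)\int_{|t|}^\infty\varphi,\qquad K=\int\psi(t)\,\tau_t(V)\,dt.$$
Note that $\|\psi\|_1\le T$ and $|\psi(t)|\le e^{-t^2/2T^2}$.

**Lemma 5.** *If $H$ is $(\Delta,\eta)$-stable, there is a constant $\kappa$, independent of $N$ and $T$, such that*
$$V-\langle\Omega|V|\Omega\rangle\le i[K,H]+\kappa(H-E)+CNe^{-\Delta^2T^2/16}.$$

The proof is in Section 5.1.

**Proof of Theorem 1(a).** We may assume $M\ge2\kappa$, since otherwise (2) follows from $\delta_M\le2N$ by enlarging $C$.

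*Groups and circuits.* Let $\mathbb P_x$ consist of the Pauli strings supported in $\Lambda_x(R)$. Colour the sites so that distinct sites within distance $2R+4\ell$ receive different colours. This needs $\chi\le(4R+8\ell+1)^d$ colours.

Gates from distinct groups of one colour are disjoint, and no term of $H$ meets two of them. Their energy changes therefore add. We may take $c=4(2R+2\ell+1)^d$.

Every string needed in (3) is supported in some $\Lambda_x(R+2\ell)$, whose sites all have different colours. Assigning a basis $X$, $Y$ or $Z$ to each colour gives $3^\chi$ circuits that measure all these strings, as in overlapping tomography [20].

*Condition (4).* Choose $T^2=1+R/v^2$ and write $K=\sum_xK_x$, with $K_x=\int\psi(t)\tau_t(v_x)\,dt$. By (8),
$$\|K_x-\Pi_{x,j}K_x\|\le CTe^{v^2T^2/2-j}\le C\sqrt R\,e^{R/2-j}.$$
The operator $(\Pi_{x,j}-\Pi_{x,j-1})K_x$ meets at most $Cj^d$ terms of $H$. Summing over $j>R$ gives
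$$\|[K_x-\Pi_{x,R}K_x,H]\|\le C\sqrt R\sum_{j>R}j^de^{R/2-j}\le Ce^{-R/3}.$$
Now expand $\Pi_{x,R}K_x$ in Pauli strings. By Lemma 5, condition (4) holds with $r\le CNe^{-\mu R}$ for some $\mu>0$. Cauchy–Schwarz and $\|K_x\|\le\beta T$ give $L_{m,x}\le2^{(2R+1)^d}\beta T$. Hence $cL^2\le Ne^{CR^d}$.

*Errors.* Given the previous iterations, each string is estimated with standard deviation at most $n_s^{-1/2}$ and bias at most $CR^d\gamma$. Summing over a group gives
$$\mathbb E\,\xi_{m,x}\le e^{CR^d}(n_s^{-1/2}+\gamma).$$
Each term of $H$ meets at most $(2\ell+1)^d$ noise channels, so $\zeta_m\le CN\gamma$. Taking expectations in (5) proves (2). ∎

**Proof of Theorem 1(b).** Use the generators $\tau_t(B)$, where $B$ is a Pauli string supported in some $\Lambda_x(\ell)$, $t\in\sigma\mathbb Z$ and $|t|\le T^2$. They square to the identity, so three energy evaluations determine each landscape. Since $\tau_t$ fixes $H$, we may take $c\le C$.

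In the integral defining $K$, discard $|t|>T^2$ and round the remaining times towards zero onto the grid. This changes $i[K,H]$ in norm by at most
$$\sigma T\,\|[H,[H,V]]\|+CTe^{-T^2/2}\|[H,V]\|\le CNT\big(\sigma+e^{-T^2/2}\big).$$
The result is a combination of pool elements with $L\le CNT$.

Take $T^2=C'\log(N/\varepsilon)$ and $\sigma=\varepsilon/(C'NT)$, with $C'$ large. Then (4) holds with $2e^{2\kappa}r\le\varepsilon/3$. A choice $M\le CN^2T^2/\varepsilon$ makes the $L^2$ term of (5) at most $\varepsilon/3$.

It remains to ensure $\mathbb E\,\nu_m\le\varepsilon e^{-2\kappa}/(3M)$. This requires only inverse-polynomial precision, which sampling and Hamiltonian simulation [21] achieve in polynomial time. ∎

### 4.4 Ramped GGA-VQE for the transverse-field Ising model

We prove Theorem 2 using the standard fermionic solution of the chain [22]. Define Majorana operators
$$a_p=X_0\cdots X_{p-1}Z_p,\qquad b_p=X_0\cdots X_{p-1}Y_p.$$
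Then $X_p=ia_pb_p$, $Z_pZ_{p+1}=-ia_{p+1}b_p$ and $B_{pq}=ib_pb_q$. Consequently
$$H(s)=i\,a^{\mathsf T}Ab,\qquad A=h(I-s\lambda S),$$
where $S$ is the shift matrix with $S_{p+1,p}=1$.

*Circuits.* At most four terms of $H$ anticommute with $B_{pq}$, so we may take $c=16h$. Formula (3) involves only $\langle ia_ub_w\rangle$ with $-R\le u-w\le R+1$. Up to sign, these observables are:

- the operators $X_u$;
- the strings $YX\cdots XY$ of span $j\le R$;
- the strings $ZX\cdots XZ$ of span $j\le R+1$.

Strings of one type and span $j$ whose left ends agree modulo $j$ can be measured together. The number of circuits is
$$1+\sum_{j=1}^Rj+\sum_{j=1}^{R+1}j=(R+1)^2+1.$$

*Condition (4).* Write the polar decomposition $A=\Theta U$, with $\Theta=(AA^{\mathsf T})^{1/2}$ and $U\in SO(N)$. Put $\tilde b=Ub$ and $f=(a+i\tilde b)/2$. For any real symmetric matrix $D$,
$$i\,a^{\mathsf T}D\tilde b=2f^\dagger Df-\operatorname{tr}D.$$
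Thus $H-E=2f^\dagger\Theta f$. The gap is $2/\|A^{-1}\|\ge2h\max(1-\lambda,1/N)$.

Let primes denote $s$-derivatives, and define the antisymmetric matrix $k=\frac12U^{\mathsf T}U'$. Then
$$A'=2Ak+\Theta'U.\tag{9}$$
The operator $K=\sum_{p<q}k_{pq}B_{pq}$ commutes with $a$ and satisfies $i[K,b]=2kb$. Since the path is linear, $V_m=V=i\,a^{\mathsf T}A'b$, and (9) becomes
$$V-\langle\Omega|V|\Omega\rangle=i[K,H]+2f^\dagger\Theta'f.$$

Section 5.2 proves the following estimates, where $G=A^{-1}A'$:
$$\Theta'\le\lambda\Theta,\qquad \|k\|_F^2\le\tfrac12\|G\|_F^2,\qquad |k_{pq}|\le C_\lambda|p-q|^4\lambda^{|p-q|}\ \text{ if }\lambda<1.\tag{10}$$
The first estimate gives (4) for the full pool, with $\kappa=\lambda$ and $r=0$. It stays useful at criticality because (4) is one-sided: excitation energies may fall quickly, provided they do not grow quickly.

**Proof of Theorem 2(a).** Group the generators by their left end $p$, and colour by $p$ modulo $R+2$. No term of $H$ meets two gates of the same colour. By (10), $L_{m,p}\le C_\lambda$, so $L^2\le C_\lambda^2(R+2)N$. Discarding the generators with $q-p>R$ gives $r\le C_\lambda hNR^4\lambda^R$, after enlarging $C_\lambda$. Now apply (5). ∎

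**Proof of Theorem 2(b).** Cauchy–Schwarz and (10) give
$$\Big(\sum_{p<q}|k_{pq}|\Big)^2\le\frac{N^2}8\|G\|_F^2.$$
Since $G=-\lambda\sum_{j\ge0}(s\lambda)^jS^{j+1}$, we have $\|G\|_F^2\le N\lambda^2\sum_{j=0}^{N-2}(s\lambda)^{2j}$. The average of $(m/M)^{2j}$ over $m$ is at most $\frac1{2j+1}+\frac1M$. For $M\ge N$ this yields
$$L^2\le\tfrac18N^3\lambda^2(\vartheta+1)\le\tfrac14N^3\lambda^2\vartheta.$$
Then (5) gives $\delta_M\le8e^2h\lambda^2\vartheta N^3/M$, and $8e^2<60$. ∎

## 5 Appendix

### 5.1 The relative bound for stable gapped Hamiltonians

We prove Lemma 5. For integrable $f$, write $V_f=\int f(t)\tau_t(V)\,dt$. In an eigenbasis of $H$, this multiplies the matrix element of $V$ between energies $\mathcal E$ and $\mathcal E'$ by $\hat f(\mathcal E-\mathcal E')$, where $\hat f(\omega)=\int f(t)e^{i\omega t}dt$.

*A filter that preserves the ground state.* Let $\hat w$ be a real, even cutoff of Gevrey order $4/3$, equal to $1$ on $[-\Delta/2,\Delta/2]$ and vanishing outside $(-\Delta,\Delta)$ [23]. Its inverse transform decays as $\exp(-\mathrm{const}\,|t|^{3/4})$, so $|w(t)|\le Ce^{-|t|^{2/3}}$. The gap implies
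$$V_w\Omega=\langle\Omega|V|\Omega\rangle\,\Omega.$$

Put $D_x=\int w(t)\tau_t(v_x)\,dt$. Using (8) for $|t|\le j/2v$, and the decay of $w$ otherwise, gives $\|D_x-\Pi_{x,j}D_x\|\le Ce^{-\sqrt j}$. By telescoping, $V_w$ is a sum of Hermitian terms supported in the cubes $\Lambda_x(j)$, with norms at most $C_1e^{-\sqrt j}$.

*Use of stability.* For $0\le y\le\eta/C_1$, the Hamiltonian $H-yV_w$ has a non-degenerate ground state, whose projector is continuous in $y$. The vector $\Omega$ is an eigenvector for every $y$, so its squared overlap with that ground state is $0$ or $1$. The overlap is $1$ at $y=0$, and hence throughout. Taking $y=\eta/C_1$ gives
$$V_w-\langle\Omega|V|\Omega\rangle\le\kappa(H-E),\qquad\kappa=C_1/\eta.\tag{11}$$

*Passing to the Gaussian.* The map $\tau_t$ preserves operator inequalities and fixes $H$. Averaging (11) with the probability density $\varphi$ therefore gives the same inequality for $V_{\varphi*w}$, with the same $\kappa$.

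Let $u=\varphi-\varphi*w$. Its transform $\hat u=e^{-T^2\omega^2/2}(1-\hat w)$ vanishes for $|\omega|<\Delta/2$. Cauchy–Schwarz with the weight $1+t^2$, followed by Plancherel's theorem, gives
$$\|u\|_1\le C\big(\|\hat u\|_2+\|\hat u'\|_2\big)\le Ce^{-\Delta^2T^2/16}.$$
As $\|V\|\le\beta N$, it follows that
$$V_\varphi-\langle\Omega|V|\Omega\rangle\le\kappa(H-E)+CNe^{-\Delta^2T^2/16}.$$

Finally, $\psi$ jumps by $1$ at zero and has derivative $-\varphi$ elsewhere. Also $i[\tau_t(V),H]=-\frac d{dt}\tau_t(V)$. Integration by parts gives $i[K,H]=V-V_\varphi$, which completes the proof. ∎

### 5.2 Matrix estimates for the Ising Hamiltonian

We prove the three estimates in (10). Put $t=s\lambda\in[0,1]$.

*First estimate.* Write a real vector as $x=y-tz$, with $z=Sy$. Then $\|z\|\le\|y\|$ and $Gx=-\lambda z$. Therefore
$$\|x\|^2-\lambda^{-1}x^{\mathsf T}Gx=(y-tz)^{\mathsf T}\big(y+(1-t)z\big)\ge\big(1-|1-2t|-t(1-t)\big)\|y\|^2\ge0.$$
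So $G+G^{\mathsf T}\le2\lambda I$, and $(\Theta^2)'=A(G+G^{\mathsf T})A^{\mathsf T}\le2\lambda\Theta^2$. Thus $D=\lambda\Theta-\Theta'$ satisfies $\Theta D+D\Theta\ge0$, and
$$D=\int_0^\infty e^{-\omega\Theta}(\Theta D+D\Theta)e^{-\omega\Theta}\,d\omega\ge0.$$

*Second estimate.* Let $\widetilde\Theta=U^{\mathsf T}\Theta U$. Equation (9) gives $\widetilde\Theta G=2\widetilde\Theta k+U^{\mathsf T}\Theta'U$, and the last term is symmetric. Take antisymmetric parts in an orthonormal eigenbasis of $\widetilde\Theta$, with eigenvalues $\sigma_j>0$. This yields
$$2k_{jl}=\frac{\sigma_jG_{jl}-\sigma_lG_{lj}}{\sigma_j+\sigma_l}.$$
Hence $4k_{jl}^2\le G_{jl}^2+G_{lj}^2$, and summing proves the estimate.

*Third estimate.* Rescale so that $A=I-tS$. For real $|t|<1$,
$$U(t)=A(A^{\mathsf T}A)^{-1/2}=\frac2\pi\int_0^\infty\big(A^{\mathsf T}+\omega^2A^{-1}\big)^{-1}d\omega.$$
For complex $|t|<1$, the Hermitian parts of $A^{\mathsf T}$ and $A^{-1}$ are at least $1-|t|$ and $(1-|t|)/4$, respectively. The integral therefore extends $U$ analytically to the unit disc, with $\|U(t)\|\le2/(1-|t|)$.

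Cauchy's estimate on $|t|=j/(j+1)$ bounds the Taylor coefficients by $\|U_j\|\le2e(j+1)$. The binomial series shows that $U_j$ is a polynomial of degree $j$ in $S$ and $S^{\mathsf T}$, so it has bandwidth at most $j$.

The coefficient of $t^j$ in $U^{\mathsf T}\,dU/dt$ thus has bandwidth at most $j+1$ and norm at most $C(j+1)^4$. Since $k=\frac\lambda2U^{\mathsf T}\,dU/dt$ and $t\le\lambda$, summing over $j\ge|p-q|-1$ proves the estimate. ∎

### 5.3 Stagnation of the original algorithm on the Ising chain

We prove Proposition 3. Set $h=1$ and $s=1$. All $\mathcal O(\cdot)$ constants are absolute, and $\lambda$ is small. Define
$$\Gamma_{pq}=-\langle ia_pb_q\rangle,\qquad Q=A^{\mathsf T}\Gamma,\qquad \alpha_p=Q_{p,p+1}-Q_{p+1,p}.$$
The energy is $-\operatorname{tr}Q$, and $Q_{pq}=\Gamma_{pq}-\lambda\Gamma_{p+1,q}$, with out-of-range entries read as zero. Initially $\Gamma=I$ and $\alpha_p=-\lambda$.

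A gate generated by $Z_pY_{p+1}$ rotates columns $p$ and $p+1$ of $\Gamma$ and $Q$. When $Q_{pp}+Q_{p+1,p+1}>0$, the optimal rotation angle $\phi$ resets $\alpha_p$ to zero and satisfies
$$|\tan\phi|=\frac{|\alpha_p|}{Q_{pp}+Q_{p+1,p+1}}.$$

*The total angles stay small.* Let $t_p$ be the sum of the absolute angles used so far on bond $p$. We show by induction that
$$t_p\le\lambda/2+\mathcal O(\lambda^2)\le\lambda.$$

Assume all $t_p\le\lambda$, and write $\Gamma=\prod_i(I+N_i)$, with one factor per rotation. The sum of the entrywise absolute values of the $N_i$ has row sums at most $4\lambda$. The terms of order $n$ in the product therefore contribute at most $(4\lambda)^n$ to each entry. In particular, $\Gamma$ and $Q$ equal $I+\mathcal O(\lambda)$ entrywise.

For $B=Y_p$, conservation of the parity $\prod_uX_u$ gives $\langle iBH_B\rangle=0$, while $\langle H_B\rangle=-1+\mathcal O(\lambda)<0$. By (3), these generators never change the state.

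A rotation by $\phi$ on bond $p\pm1$ changes $\alpha_p$ by $\mathcal O(\lambda)|\phi|$, and more distant rotations leave it unchanged. The values of $|\alpha_p|$ at the moments when bond $p$ is used therefore sum to at most $\lambda+\mathcal O(\lambda^2)$. Each use has $|\phi|\le(\frac12+\mathcal O(\lambda))|\alpha_p|$, which closes the induction.

*An asymmetry persists.* Fix $0\le p\le N-3$. Expanding the product to second order gives
$$\alpha_{p+1}=2\Gamma_{p+1,p+2}-\lambda+\mathcal O(\lambda^2),\qquad |\Gamma_{p,p+2}|+|\Gamma_{p+2,p}|\le t_pt_{p+1}+\mathcal O(\lambda^3).$$
The second bound holds because each pair of rotations on bonds $p$ and $p+1$ contributes to just one of the two entries, according to their order.

If $|\alpha_{p+1}|\le\lambda/4$, then $\Gamma_{p+1,p+2}\ge3\lambda/8-\mathcal O(\lambda^2)$, and so
$$Q_{p,p+2}-Q_{p+2,p}\le\frac{\lambda^2}4-\frac{3\lambda^2}8+\mathcal O(\lambda^3)\le-\frac{\lambda^2}{10}.$$
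Otherwise $|\alpha_{p+1}|>\lambda/4\ge\lambda^2/10$. Summing over $p$ gives
$$\|Q-Q^{\mathsf T}\|_F^2\ge(N-2)\lambda^4/50.$$

*Energy and fidelity.* Put $\Xi=\Gamma U^{\mathsf T}\in SO(N)$. Then $UQU^{\mathsf T}=\Theta\Xi$, and
$$\delta=\operatorname{tr}\Theta(I-\Xi)=\tfrac12\|\Theta^{1/2}(I-\Xi)\|_F^2.$$
Since $\|\Theta\|\le2$, we obtain
$$\|Q-Q^{\mathsf T}\|_F^2\le4\|\Theta(I-\Xi)\|_F^2\le16\,\delta.$$
This proves the energy bound.

The state is obtained from the ground state by the rotation $\Xi$ of the operators $\tilde b$. Bring $\Xi$ to its real normal form, with angles $\phi_j$, by rotating $a$ and $\tilde b$ together. This leaves the ground state unchanged and splits the overlap into two-mode blocks. The fidelity is then
$$\prod_j\cos^2(\phi_j/2)\le\exp\Big(-\sum_j\sin^2(\phi_j/2)\Big).$$
Finally, $\delta\le2\operatorname{tr}(I-\Xi)=8\sum_j\sin^2(\phi_j/2)$, which proves the fidelity bound. ∎
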